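\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\f}{{\rm f}}
\newcommand{\w}{{\rm w}}
\newcommand{\lra}{\leftrightarrow}

\title[Exceptional temperatures]{The exceptional temperatures\\ of the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By an argument of Lebowitz and Grimmett, the free and wired FK measures of a stationary Potts ferromagnet coincide outside a countable set of temperatures. For the Ising model with translation invariant couplings this set is empty. We show that for the Potts model countability is the only restriction. If $d\ge3$ and $q$ is large, every nonempty countable set bounded away from $0$ and $\infty$ is exactly the exceptional set of a stationary ergodic nearest neighbor ferromagnet on $\Z^d$. Furthermore, arbitrarily small periodic perturbations of the uniform couplings create any prescribed finite family of first order transitions in a small interval inside the ordered phase. The latter result also holds for every $q\ge 3$ in high dimension.
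\end{abstract}

\maketitle

\section{Introduction}

Below its critical temperature, the $q$-state Potts model has one ordered Gibbs state for each color. A basic problem is to decide whether there are other pure phases, or in the language of the FK representation, whether the free and wired measures coincide. For the Ising model the answer is known. Bodineau \cite{Bo} proved that they coincide for all $\beta\ne\beta_c$, so that the translation invariant Gibbs states are mixtures of $\mu^+_\beta$ and $\mu^-_\beta$. The critical point was treated in \cite{ADS} and amenable transitive graphs in \cite{Ra}. For $q>2$ and uniform nearest neighbor couplings, equality is conjectured for all $\beta\neq\beta_c$ (see \cite{G2}). This is known if $d=2$ or if $q$ is large \cite{LMMRS}, and is open in general; see \cite{HK}, and \cite{WY} for recent progress at $\beta_c$ when $1<q<2$.

The one general result is the convexity argument of Lebowitz \cite{Le} and Grimmett \cite{G1}. The two measures differ only on the set $\cB$ where the pressure is not differentiable, and this set is countable. The argument applies equally to periodic and to random couplings \cite{Wo}, but it says nothing more about $\cB$. In view of the Ising case, one may suspect that a countable set of transitions in the ordered phase is an artifact of the method.

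\medskip

We prove that it is not. For $d\geq 3$ and large $q$ we determine all the nonempty sets $\cB$ that occur for stationary ergodic nearest neighbor ferromagnets with couplings bounded away from $0$ and $\infty$. They are the countable relatively compact subsets of $]0,\infty[$. We also show that the Potts analogue of Bodineau's theorem is unstable. Couplings arbitrarily close to the uniform ones can produce first order transitions above $\beta_c$ at any prescribed countable subset of an interval. When this subset is finite, the couplings can be chosen periodic. The statements are gathered in Subsection \ref{ss:results}.

We do not settle the conjecture for exactly uniform couplings. Our results show that a proof valid for all $q$ cannot be robust under small periodic perturbations.

Ferromagnetic spin systems with many transitions were constructed by Fern\'andez and Slawny \cite{FS}. Transitions at prescribed temperatures are known for general continuous potentials on shift spaces \cite{KQW,PS}, where one is not restricted to finite range or to ferromagnetic interactions. It is also not surprising that two Potts layers with very different couplings should order at different temperatures. The issue here is to control infinitely many interacting layers exactly, and to do so with perturbations of arbitrarily small size. We use the forbidden gap method of \cite{KS,BC,BK}, which has to be established for one layer uniformly in its environment, and then a topological argument which tunes all the layers at once.

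\section{Notation and Results}

\subsection{The Potts model}

Throughout, $q\geq 3$ is an integer, $d\ge3$ and $n=d-1$. A \emph{coupling field} is a family $J=(J_b)$ indexed by the nearest neighbor bonds of $\Z^d$, with values in a compact subset of $]0,\infty[$. In $\Lambda=\Lambda_N=\{-N,\dots,N\}^d$, a configuration $\sigma\in\{1,\dots,q\}^\Lambda$ has weight
\[
\exp\Big(\beta\sum_{b=(x,y)\subset\Lambda}J_b\,1_{\sigma_x=\sigma_y}\Big).
\]
The spins on the inner boundary of $\Lambda$ are either free or all equal to a color $c$. The corresponding infinite volume states are $\mu^\f_\beta$ and the ordered states $\mu^1_\beta,\dots,\mu^q_\beta$.

A \emph{medium} is a random coupling field with values in a fixed compact subset of $]0,\infty[$, whose law is translation invariant and ergodic. A periodic field becomes a medium after a uniform random translation. The pressure $P(\beta)=\lim|\Lambda_N|^{-1}\log Z_{\Lambda_N}$ of a medium exists almost surely. It is deterministic, convex and independent of the boundary conditions. The \emph{exceptional set} is
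\[
\cB=\{\beta>0:\ P\text{ is not differentiable at }\beta\}.
\]

A field is \emph{layered} if all the horizontal bonds of the layer $\Z^n\times\{k\}$ have the same coupling $J_k$, and all the vertical bonds between the layers $k$ and $k+1$ have the same coupling $K_k$. Translations in $\Z^n\times\{0\}$ are called \emph{lateral}.

\subsection{The random cluster measure}

Set $v_b=e^{\beta J_b}-1$ and $p_b=1-e^{-\beta J_b}$. The FK measure of a finite graph gives a set $\omega$ of open bonds the weight $q^{k(\omega)}\prod_{b\in\omega}v_b$, where $k(\omega)$ is the number of clusters. We write $\Phi^\f_{\beta,\Lambda}$ for this measure in $\Lambda$, and $\Phi^\w_{\beta,\Lambda}$ when the inner boundary is identified to a point.

We use the following standard facts, whose proofs in \cite{G2} do not require constant couplings. Both measures are stochastically increasing in $\beta J$. As $\Lambda\uparrow\Z^d$, the first increases to $\Phi^\f_\beta$ and the second decreases to $\Phi^\w_\beta$. The limits are tail trivial and $\Phi^\f_\beta\preceq\Phi^\w_\beta$. Given the other bonds, $b$ is open with a probability between $v_b/(v_b+q)$ and $p_b$. Finally, for $b=(x,y)$ and either boundary condition, the Edwards--Sokal coupling gives
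\begin{equation}\label{eq:ES}
\frac{\Phi_{\beta,\Lambda}(b\text{ open})}{p_b}=\mu_{\beta,\Lambda}(\sigma_x=\sigma_y)=\frac1q+\Big(1-\frac1q\Big)\Phi_{\beta,\Lambda}(x\lra y).
\end{equation}
Let $u^\f_b(\beta)\le u^\w_b(\beta)$ be the infinite volume limits of \eqref{eq:ES}. They are nondecreasing functions of $\beta J$. Being monotone limits of continuous functions, $u^\f_b$ is lower semicontinuous and $u^\w_b$ is upper semicontinuous in $\beta J$, for the product topology. For a layered field, we write $u^\f_k$ and $u^\w_k$ when $b$ is a horizontal bond of the layer $k$.

The critical point $\beta_c$ of a medium is the infimum of the $\beta$ for which $\Phi^\f_\beta$ has an infinite cluster.

\subsection{Results and consequences}\label{ss:results}

Our first result is a converse to the theorem of Lebowitz and Grimmett. Finite sets count as countable.

\begin{thm}\label{thm:exact}
Let $d\ge3$ and $q\ge q_0(d)$. A nonempty set $B$ is the exceptional set of some medium if and only if it is countable and contained in a compact subset of $]0,\infty[$. The medium can be chosen layered, with $\beta_c=\inf B$, and such that almost surely
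\[
\{\beta>0:\ \Phi^\f_\beta\ne\Phi^\w_\beta\}=B .
\]
It can be chosen periodic if $B$ is finite.
\end{thm}

The second result concerns perturbations of the uniform model $J\equiv1$ in the two regimes
\[
\text{(A)}\quad d\ge3,\ q\ge q_0(d),\qquad\qquad\text{(B)}\quad q\ge3,\ d\ge d_0(q).
\]
In both regimes the uniform model has a first order transition \cite{LMMRS,BC}, at a point that we call $\beta_t$. In regime (A), $\beta_t$ is its critical point and its only exceptional point. Set $I_\varepsilon=\,](1-\varepsilon/3)\beta_t,(1+\varepsilon/3)\beta_t[$.

\begin{thm}\label{thm:small}
Assume {\rm(A)} or {\rm(B)}. The following holds for all small enough $\varepsilon>0$.
\begin{enumerate}
\item For every countable $B\subset I_\varepsilon$, there is a layered medium with $|J_b-1|\le\varepsilon$ for all $b$, such that $B\subset\cB$ and $\beta_c\le\inf I_\varepsilon$. It can be chosen periodic if $B$ is finite.
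\item Let $J_k=K_k$, $k\in\Z$, be i.i.d.\ with any law whose support is $[1-\varepsilon,1+\varepsilon]$. Then $\beta_c\le\inf I_\varepsilon$, and almost surely the random set $\{\beta\in I_\varepsilon:\Phi^\f_\beta\ne\Phi^\w_\beta\}$ is dense in $I_\varepsilon$.
\end{enumerate}
\end{thm}

Before turning to the proofs, we record two consequences.

\medskip\noindent
$\bullet$ {\bf Additional pure phases.}
For $\beta\in B$ we have $u^\f_b<u^\w_b$ for some bond. By \eqref{eq:ES}, the state $\mu^\f_\beta$ is then not a mixture of $\mu^1_\beta,\dots,\mu^q_\beta$, although it is invariant under every translation preserving the couplings. Hence there are periodic fields, as close to $1$ as we wish, for which the ordered states fail to generate the periodic Gibbs states at arbitrarily many values of $\beta>\beta_c$.

\medskip\noindent
$\bullet$ {\bf Dense singularities.}
One may take $B=I_\varepsilon\cap\mathbb Q$. The pressure of a stationary nearest neighbor ferromagnet can therefore have corners on a dense subset of an interval of the ordered phase. The equality $\Phi^\f_\beta=\Phi^\w_\beta$, needed to fix the density of the crossing clusters in Pisztora's coarse graining \cite{Pi}, then holds on no subinterval.

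\section{Proof of Theorems \ref{thm:exact} and \ref{thm:small}}

We first relate $\cB$ to the FK measures (Subsection \ref{ss:pressure}). The probabilistic input is that the energy of each layer avoids a fixed interval, whatever the other layers do (Subsection \ref{ss:gap}). Thus each layer can be brought to coexistence by varying its own coupling. Since the layers interact, they must be tuned simultaneously, which is done in Subsection \ref{ss:tuning}. The theorems are deduced in Subsections \ref{ss:exact} and \ref{ss:small}.

\subsection{The pressure}\label{ss:pressure}

The next lemma is the argument of \cite{Le,G1}.

\begin{lem}\label{lem:pressure}
For any medium, $\beta\notin\cB$ if and only if $\Phi^\f_\beta=\Phi^\w_\beta$ almost surely. Moreover, almost surely,
\begin{equation}\label{eq:order}
\Phi^\w_\beta\preceq\Phi^\f_{\beta'}\quad\text{and}\quad u^\w_b(\beta)\le u^\f_b(\beta')\qquad\text{for all }\beta<\beta'\text{ and all }b .
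\end{equation}
\end{lem}

\begin{proof}
For $\#\in\{\f,\w\}$, let $\cE^\#(\beta)$ be the expectation of $\sum_bJ_bu^\#_b(\beta)$, the sum running over the $d$ bonds $(0,e_i)$. The derivative of $\log Z_\Lambda$ is $\sum_bJ_b\,\mu_{\beta,\Lambda}(\sigma_x=\sigma_y)$. It is at most $\sum_bJ_bu^\f_b$ for free boundary conditions, and at least $\sum_bJ_bu^\w_b$ for ordered ones. Convexity and the ergodic theorem give
\[
P'(\beta-)\le\cE^\f(\beta)\le\cE^\w(\beta)\le P'(\beta+).
\]
These are equalities outside the countable set $\cB$. Since $\cE^\f$ is left continuous and $\cE^\w$ is right continuous, $P'(\beta-)=\cE^\f(\beta)$ and $P'(\beta+)=\cE^\w(\beta)$ for all $\beta$. Two stochastically ordered measures with the same one-bond marginals are equal, which proves the first claim. Almost surely the two measures therefore coincide on a fixed countable dense set of values of $\beta$, and \eqref{eq:order} follows by monotonicity.
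\end{proof}

\subsection{The forbidden gap}\label{ss:gap}

Given $a<a'$, we say that the layer $k$ is \emph{at coexistence} at $\beta$ if
\[
u^\f_k(\beta)\le a\qquad\text{and}\qquad u^\w_k(\beta)\ge a'.
\]
By semicontinuity, each of these inequalities is a closed condition on $\beta J$. The two propositions below are proved in Section \ref{sec:gap}.

\begin{pro}\label{pro:weak}
Assume {\rm(A)} and let $a=\frac14$, $a'=\frac34$. There is $\gamma\in\,]0,\frac1{16}]$ with the following property. Consider a layered field and $\beta>0$ such that either $\sup_k\beta K_k\le\gamma$ or $\inf_k\beta J_k\ge1/\gamma$. Then:
\begin{enumerate}
\item $u^\f_k,u^\w_k\notin\,]a,a'[$ for all $k$.
\item If $u^\f_k\ge a'$ for some $k$, then $\Phi^\f_\beta$ percolates. If $u^\w_k\le a$ for all $k$, then $\Phi^\w_\beta$ does not.
\item If no layer is at coexistence, then $\Phi^\f_\beta=\Phi^\w_\beta$.
\end{enumerate}
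\end{pro}

\begin{pro}\label{pro:uniform}
Assume {\rm(A)} or {\rm(B)}. There are $a<a'$ and $\eta\in\,]0,\frac12]$ such that, with $U=\,](1-\eta)\beta_t,(1+\eta)\beta_t[$:
\begin{enumerate}
\item If a layered field satisfies $\beta J_k,\beta K_k\in U$ for all $k$, then $u^\f_k\notin\,]a,a'[$ for all $k$. If in addition $u^\f_k\ge a'$ for some $k$, then $\Phi^\f_\beta$ percolates.
\item For the uniform model and $\beta\in U$, one has $u^\w_0(\beta)\le a$ if $\beta<\beta_t$, and $u^\f_0(\beta)\ge a'$ if $\beta>\beta_t$.
\end{enumerate}
\end{pro}

\subsection{Tuning the layers}\label{ss:tuning}

Fix an integer $L\geq1$ and a continuous map $t\mapsto J(t)$ from $[t_-,t_+]^\Z$ to layered fields with values in a fixed compact set. Assume that shifting $t$ by one index shifts $J(t)$ by $L$ layers. The layers $iL$, $i\in\Z$, are called \emph{marked}.

\begin{lem}\label{lem:tuning}
Let $B$ be nonempty and countable. Suppose that for all $\beta\in B$, all $t$ and all $i$,
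\begin{equation}\label{eq:faces}
u^\f_{iL}\notin\,]a,a'[,\qquad u^\f_{iL}\le a\ \text{ if }t_i=t_-,\qquad u^\f_{iL}\ge a'\ \text{ if }t_i=t_+ .
\end{equation}
Then there is a medium, whose realizations are translates of fields $J(t)$, such that almost surely:
\begin{enumerate}
\item for each $\beta\in B$, some marked layer is at coexistence at $\beta$;
\item each marked layer is at coexistence at some $\beta\in B$.
\end{enumerate}
The medium is periodic if $B$ is finite.
\end{lem}

\begin{proof}
Let $i\mapsto\beta(i)\in B$ be periodic with period $r$, and identify the $r$-periodic sequences $t$ with the cube $Q=[t_-,t_+]^r$. For $1\le i\le r$, the sets
\[
D_i=\{t\in Q:u^\f_{iL}(\beta(i))\le a\},\qquad O_i=\{t\in Q:u^\w_{iL}(\beta(i))\ge a'\}
\]
are closed. By \eqref{eq:faces} and $u^\f\le u^\w$, they cover $Q$ and contain the faces $\{t_i=t_-\}$ and $\{t_i=t_+\}$ respectively. The continuous function $g_i={\rm dist}(\cdot,D_i)-{\rm dist}(\cdot,O_i)$ is thus nonpositive on the first face and nonnegative on the second. By the Poincar\'e--Miranda theorem \cite{Mi}, $g_1,\dots,g_r$ have a common zero $t$. For each $i$ one of the two distances vanishes at $t$, hence both do. Therefore every layer $iL$ of $J(t)$ is at coexistence at $\beta(i)$. This proves the lemma for finite $B$.

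Now let $B=\{\beta_0,\beta_1,\dots\}$ be infinite, and let $\ell(i)$ be the $2$-adic valuation of $i$, with $\ell(0)=\infty$. Apply the previous step to $\beta(i)=\beta_{\min(\ell(i),j)}$, and take a limit point $t^*$ of the solutions as $j\to\infty$. Coexistence is a closed condition, so for $i\ne0$ the layer $iL$ of $J(t^*)$ is at coexistence at $\beta_{\ell(i)}$.

Consequently, for each $j$, among any $2^{j+1}$ consecutive marked layers at least one is at coexistence at $\beta_j$, and all but at most one are at coexistence at one of $\beta_0,\dots,\beta_j$. These properties are closed and shift invariant, so they hold on the whole orbit closure of $t^*$. This compact set carries an ergodic shift invariant probability measure. Under it (1) holds, and a given marked layer violates (2) with probability at most $2^{-j-1}$ for every $j$. A uniform vertical translation in $\{0,\dots,L-1\}$ turns $J(t)$ into a medium.
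\end{proof}

\subsection{Prescribing the exceptional set}\label{ss:exact}

We prove Theorem \ref{thm:exact}. For any medium, $\cB$ is countable by convexity. For small $\beta$ the open bonds, and for large $\beta$ the closed bonds, are dominated by a product measure of small density. In both cases it is classical that $\Phi^\f_\beta=\Phi^\w_\beta$ (see \cite{G1}). Hence $\cB$ is relatively compact in $]0,\infty[$.

Conversely, let $B\subset[\beta_-,\beta_+]$ be nonempty and countable, with $\beta_->0$. We may assume $q\geq16$. Choose
\[
t_-=\frac1{8n\beta_+},\qquad t_+>t_-\ \text{ with }\ e^{\beta_-t_+}-1\ge q .
\]
Take $L=1$, $J_k(t)=t_k$ and $K_k(t)=\gamma^2t_-$. Proposition \ref{pro:weak} applies at every $\beta>0$: its first hypothesis holds if $\beta\le1/(\gamma t_-)$, in particular on $B$, and the second holds otherwise.

Let $\beta\in B$. If $t_k=t_+$, then $u^\f_k\ge v/(v+q)\ge\frac12$, where $v=e^{\beta t_+}-1$. If $t_k=t_-$ and $x$ is in the layer $k$, then by \eqref{eq:ES}
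\[
u^\f_k\le\frac1q+\Phi^\f_\beta(x\text{ is not isolated})\le\frac1q+2n\beta t_-+2\gamma<\frac34 .
\]
Together with Proposition \ref{pro:weak}(1), this gives \eqref{eq:faces}. Consider the medium of Lemma \ref{lem:tuning}, and a realization satisfying its conclusions and \eqref{eq:order}.

If $\beta\in B$, some layer is at coexistence, so $\Phi^\f_\beta\ne\Phi^\w_\beta$. Let $\beta\notin B$. Each layer $k$ is at coexistence at some $\beta(k)\in B$. By \eqref{eq:order}, $u^\f_k(\beta)\ge a'$ if $\beta>\beta(k)$, and $u^\w_k(\beta)\le a$ if $\beta<\beta(k)$. Thus no layer is at coexistence at $\beta$, and $\Phi^\f_\beta=\Phi^\w_\beta$ by Proposition \ref{pro:weak}(3). Lemma \ref{lem:pressure} gives $\cB=B$. The same inequalities and Proposition \ref{pro:weak}(2) give $\beta_c=\inf B$. \qed

\subsection{Small perturbations}\label{ss:small}

We prove Theorem \ref{thm:small}. Take $\varepsilon<\eta/2$, so that $\beta t\in U$ whenever $\beta\in\overline{I_\varepsilon}$ and $|t-1|\le\varepsilon$. All the fields below satisfy $J_k=K_k\in[1-\varepsilon,1+\varepsilon]$.

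We claim that for each $s\in\,]0,\eta[$ there is $R=R(s)$ such that, for $\beta\in\overline{I_\varepsilon}$,
\begin{equation}\label{eq:forcing}
\begin{aligned}
\beta J_l\le(1-s)\beta_t\ \text{ for all }|l-k|\le R\quad&\Longrightarrow\quad u^\f_k\le a,\\
\beta J_l\ge(1+s)\beta_t\ \text{ for all }|l-k|\le R\quad&\Longrightarrow\quad u^\f_k\ge a'.
\end{aligned}
\end{equation}
Indeed, consider the quantity \eqref{eq:ES} for the uniform model in $\Lambda_R$ and a bond at the origin. By Proposition \ref{pro:uniform}(2), for large $R$ it is smaller than $a'$ with wired boundary conditions at $(1-s)\beta_t$, and larger than $a$ with free boundary conditions at $(1+s)\beta_t$. By monotonicity, $u^\f_k<a'$ in the first case of \eqref{eq:forcing} and $u^\f_k>a$ in the second. Proposition \ref{pro:uniform}(1) then proves the claim.

\smallskip\noindent
{\it Proof of (1).} Let $R=R(\varepsilon/2)$, $L=2R+1$ and $t_\pm=1\pm\varepsilon$. Set $J_l(t)=K_l(t)=t_i$ for $|l-iL|\le R$. For $\beta\in\overline{I_\varepsilon}$ we have $\beta t_-\le(1-\varepsilon/2)\beta_t$ and $\beta t_+\ge(1+\varepsilon/2)\beta_t$, so \eqref{eq:faces} holds. Apply Lemma \ref{lem:tuning} to $B\cup\{\inf I_\varepsilon\}$. By Lemma \ref{lem:pressure}, $B\subset\cB$. Some layer $k$ is at coexistence at $\inf I_\varepsilon$, so by \eqref{eq:order} $u^\f_k(\beta)\ge a'$ for all $\beta\in I_\varepsilon$. Hence $\Phi^\f_\beta$ percolates on $I_\varepsilon$.

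\smallskip\noindent
{\it Proof of (2).} Fix $\beta'<\beta''$ in $I_\varepsilon$ and let $t=2\beta_t/(\beta'+\beta'')$. Then $|t-1|<\varepsilon$ and $\beta't<\beta_t<\beta''t$. Almost surely there are arbitrarily long stretches of layers with couplings arbitrarily close to $t$. By \eqref{eq:forcing}, some layer satisfies $u^\f_k(\beta')\le a$ and $u^\f_k(\beta'')\ge a'$. In particular $\Phi^\f_{\beta''}$ percolates. The closed sets $\{\beta:u^\f_k\le a\}$ and $\{\beta:u^\w_k\ge a'\}$ cover $[\beta',\beta'']$ and both meet it, so they intersect in this interval. It remains to let $\beta',\beta''$ range over the rationals. \qed

\section{Proof of Propositions \ref{pro:weak} and \ref{pro:uniform}}\label{sec:gap}

Throughout this section the field is layered. We set $m=2^{n-1}$ and $c=1/(nm)$.

\subsection{Reduction to tori}\label{ss:tori}

For even $N\geq4$, let $\Phi^\f_{N,M}$ be the FK measure on $(\Z/N\Z)^n\times\{-M,\dots,M\}$. Let $\Phi^\w_{N,M}$ be the same measure with the layers $\pm M$ identified to one point.

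Fix $M$ and one of these two conventions. The proof of Lemma \ref{lem:pressure} applies to the slab $\Z^n\times\{-M,\dots,M\}$. Hence, outside a countable set of values of $\beta$, free and wired conditions on the lateral boundary lead to the same measure $\Phi^\#_{\beta,M}$ on the slab. The torus measures are squeezed between these two boundary conditions, so they converge to $\Phi^\#_{\beta,M}$ as $N\to\infty$. By monotonicity and semicontinuity, for every $\beta$,
\begin{equation}\label{eq:limits}
\Phi^\f_\beta=\lim_{M\to\infty}\lim_{\beta'\uparrow\beta}\Phi^\f_{\beta',M},\qquad
\Phi^\w_\beta=\lim_{M\to\infty}\lim_{\beta'\downarrow\beta}\Phi^\w_{\beta',M},
\end{equation}
where $\beta'$ avoids the countable sets. The limits defining $\Phi^\f_\beta$ are increasing.

\subsection{Mixed blocks}

A \emph{block} is an $n$-dimensional unit cube of a layer. It has $nm$ bonds. It is \emph{open} if they are all open, \emph{closed} if they are all closed, and \emph{mixed} otherwise.

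Let $E$ be the set of horizontal bonds of a layer $|k|<M$ of the torus, and $v=e^{\beta J_k}-1$. Let $E_i\subset E$ be the set of bonds parallel to $e_i$. We split $E_i$ into $m$ \emph{classes} according to the parities of the other $n-1$ lateral coordinates. Repeated reflections of the configuration of a mixed block in the faces of the blocks produce a union of classes $H$ with $H\ne\emptyset,E$.

The neighboring layers may be strongly coupled to $E$, so the probability of such a pattern cannot be computed within the layer. We encode their effect in the function
\[
\rho(H)=\log\frac{W(\emptyset)}{W(H)},\qquad W(H)=\sum_{\omega\cap E=\emptyset}q^{k(\omega\cup H)}\prod_{b\in\omega}v_b,\qquad H\subset E .
\]

\begin{lem}\label{lem:pattern}
Let $\Phi=\Phi^\#_{N,M}$, where some couplings are allowed to vanish. If $H\ne\emptyset,E$ is a union of classes, then
\[
\Phi(\omega\cap E=H)\le q^{N^{n-1}}\exp\big(-c\max\{|E|\log v,\ \rho(E)\}\big).
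\]
\end{lem}

\begin{proof}
The function $\rho$ is nondecreasing, invariant under lateral translations, and vanishes at $\emptyset$. Since $k(\cdot)$ is supermodular, the four functions theorem \cite{AD} shows that $\rho$ is submodular:
\[
\rho(A\cup A')+\rho(A\cap A')\le\rho(A)+\rho(A').
\]
Adding a bond to $A$ increases $\rho(A)$ by at most $\log q$, and does not change it if the endpoints are already connected in $A$. The set $E_i$ consists of $N^{n-1}$ circles which cover the layer, and fewer than $N^{n-1}$ further bonds connect them. Thus
\[
\rho(E_i)\ge\rho_0:=\max\{0,\ \rho(E)-N^{n-1}\log q\}.
\]

Next, if $A\subset E_i$ is a union of classes, then
\begin{equation}\label{eq:shearer}
\rho(A)\ge\frac{|A|}{|E_i|}\,\rho_0 .
\end{equation}
This is Shearer's argument \cite{CGFS}. Order the bonds of $E_i$, and let $w_b$ be the increment of $\rho$ when $b$ is added to its predecessors. Then $\sum_{b\in E_i}w_b=\rho(E_i)$, and $\rho(A')\ge\sum_{b\in A'}w_b$ for every $A'\subset E_i$ by submodularity. Averaging over the lateral translates $A'$ of $A$ gives \eqref{eq:shearer}.

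Let $\alpha=|H|/|E|\in[c,1-c]$. The key point is the strict improvement
\begin{equation}\label{eq:strict}
\rho(H)\ge(\alpha+c)\rho_0 .
\end{equation}
Write $H_i=H\cap E_i$. The densities $\alpha_i=|H_i|/|E_i|$ are multiples of $1/m$ with average $\alpha$. If they are not all equal, the largest is at least $\alpha+c$, and \eqref{eq:strict} follows from \eqref{eq:shearer}.

Otherwise they all equal $\alpha$, and $H_1\ne\emptyset,E_1$. So there is $i\ne1$ with $H_1+e_i\ne H_1$, whereas $H_i+e_i=H_i$. Submodularity for $H$ and $H+e_i$, followed by \eqref{eq:shearer}, gives
\[
2\rho(H)\ge\rho\big(H_1\cup(H_1+e_i)\big)+\rho(H_i)\ge\Big(2\alpha+\frac1m\Big)\rho_0 .
\]
Since $n\ge2$, this proves \eqref{eq:strict}.

Put $X=|E|\log v$ and $Y=\rho(E)$. The weight of $\{\omega\cap E=H\}$ is $W(\emptyset)e^{\alpha X-\rho(H)}$. Keeping only $\omega\cap E=\emptyset$ or $\omega\cap E=E$, we see that the partition function is at least $W(\emptyset)e^{\max\{0,X-Y\}}$. Hence
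\[
\log\Phi(\omega\cap E=H)\le\alpha X-(\alpha+c)Y-\max\{0,X-Y\}+N^{n-1}\log q .
\]
The maximum is at least $(\alpha+c)(X-Y)$ and at least $\alpha(X-Y)$. These two bounds give the terms $-cX$ and $-cY$.
\end{proof}

The Edwards--Sokal measure of the torus is reflection positive with respect to the hyperplanes of sites orthogonal to $e_1,\dots,e_n$. We use the chessboard estimate \cite{FILS,Bi} in the following form. For an event $A$ depending on one vertical column of blocks, let $z(A)^{N^n}$ be the probability that its reflected images occur in all the columns. Then $z$ is subadditive, and the probability that events $A_1,\dots,A_r$ occur in distinct columns is at most $\prod_jz(A_j)$.

A block has fewer than $2^{nm}$ mixed configurations, and $c|E|=N^n/m$. Lemma \ref{lem:pattern} and \eqref{eq:limits} therefore give, for any finite set $S$ of blocks of the layer $k$ and arbitrary couplings elsewhere,
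\begin{equation}\label{eq:one}
\Phi^\#_\beta(\text{all the blocks of $S$ are mixed})\le\Big(2^{nm}\big(e^{\beta J_k}-1\big)^{-1/m}\Big)^{|S|}.
\end{equation}

When the vertical couplings are weak, several layers can be treated at once. Suppose that $\beta K_k\le\gamma$ for all $k$. Let $F$ be an event prescribing patterns as in Lemma \ref{lem:pattern} in $r$ distinct layers of the torus. Let $G$ be the event that the vertical bonds touching these layers are closed. There are at most $2rN^n$ such bonds, so $\Phi(G\,|\,F)\ge e^{-2\gamma rN^n}$, and thus $\Phi(F)\le e^{2\gamma rN^n}\Phi(F\,|\,G)$. Given $G$, the $r$ layers are independent and each has $\rho(E)=(N^n-1)\log q$.

We apply Lemma \ref{lem:pattern} and the chessboard estimate again, and recall that a vertical bond is open with conditional probability at most $\gamma$. For any finite set $S$ of blocks in arbitrary layers, and any finite set $V$ of vertical bonds, we obtain
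\begin{equation}\label{eq:many}
\Phi^\#_\beta(S\text{ is mixed},\ V\text{ is open})\le\big(2^{nm}e^{2\gamma}q^{-c}\big)^{|S|}\,\gamma^{|V|}.
\end{equation}
The right side is continuous in $\gamma$, which justifies the limit $\beta'\downarrow\beta$ in \eqref{eq:limits}. No assumption on the $J_k$ is needed.

\subsection{The type of a layer}\label{ss:type}

Identify the blocks of a layer with $\Z^n$. Suppose that under $\Phi^\#_\beta$ every finite set $S$ of blocks of this layer is mixed with probability at most $\delta^{|S|}$, where $\delta=\delta(d)$ is small.

By the Peierls argument, the $*$-connected clusters of mixed blocks are almost surely finite. The part of the outer boundary of a connected set which is visible from an outside point is $*$-connected \cite{Ti}. Hence the non-mixed blocks have at most one infinite nearest neighbor component, which we call the \emph{sea}. Every block outside the sea is mixed or is surrounded by a $*$-cluster of mixed blocks. For $\delta$ small, a given block is therefore in the sea with probability at least $1-\kappa$, where $\kappa=2^{-n-4}$.

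Adjacent blocks share a bond, so the blocks of the sea are all open or all closed. The measure $\Phi^\#_\beta$ is tail trivial, hence ergodic under lateral translations. So the sea exists almost surely and the alternative is deterministic. We say accordingly that the layer is of \emph{open type} or of \emph{closed type} under $\Phi^\#_\beta$.

If the layer $k$ is of open type, then $u^\#_k\ge1-\kappa\ge\frac34$ and $\Phi^\#_\beta$ percolates. If it is of closed type, a given site has an open horizontal bond with probability at most $2^n\kappa$. The two sides of \eqref{eq:ES} then give
\begin{equation}\label{eq:closed}
u^\#_k\le\min\Big\{\frac{\kappa}{1-e^{-\beta J_k}},\ \frac1q+2^n\kappa+\beta K_{k-1}+\beta K_k\Big\}.
\end{equation}

\subsection{Proof of Proposition \ref{pro:weak}}

Suppose first that $\sup\beta K_k\le\gamma$. We call \emph{defects} the mixed blocks and the open vertical bonds. If $q$ is large and $\gamma$ is small, then by \eqref{eq:many}
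\begin{equation}\label{eq:defects}
\Phi^\#_\beta(\text{$s$ given defects are present})\le\delta^s .
\end{equation}
Suppose instead that $\inf\beta J_k\ge1/\gamma$. In this case only the mixed blocks are called defects. A horizontal bond is closed with conditional probability at most $qe^{-1/\gamma}$ and belongs to $m$ blocks. So \eqref{eq:defects} holds again for $\gamma=\gamma(d,q)$ small, and all the layers are of open type.

In both cases Subsection \ref{ss:type} and \eqref{eq:closed} show that $u^\#_k\ge\frac34$ for layers of open type and $u^\#_k\le\frac14$ for layers of closed type. This proves (1) and the first part of (2).

From now on assume that no layer is at coexistence. Each layer then has the same type under both measures. Let $\omega$ and $\omega'$ be independent samples of $\Phi^\f_\beta$ and $\Phi^\w_\beta$.

\smallskip\noindent
{\it Step 1: the defects do not percolate.}
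An \emph{obstacle} is a maximal $*$-cluster of mixed blocks in a layer, or a single defect bond, in one of the two samples. Say that a site is \emph{covered} by an obstacle $\Gamma$ if it lies within $\ell^\infty$ distance $|\Gamma|+2$ of $\Gamma$. Every corner of a block outside a sea is covered.

Suppose that there is an infinite self-avoiding path of covered sites starting at $x$. Choose an obstacle $\Gamma_1$ covering $x$. Having chosen $\Gamma_j$, consider the last site of the path covered by $\Gamma_j$, and choose $\Gamma_{j+1}$ covering the next one. These obstacles are distinct, and those from the same sample are disjoint.

Given the sizes $s_j=|\Gamma_j|$, there are at most $C^{s_1}$ possibilities for $\Gamma_1$, and at most $C^{s_j+s_{j+1}}$ for $\Gamma_{j+1}$ given $\Gamma_j$, with $C=C(d)$. By \eqref{eq:defects}, a chain of length $r$ exists with probability at most $\big(\sum_{s\ge1}(C^2\delta)^s\big)^r$. This tends to $0$ if $\delta$ is small. Hence the covered sites almost surely form finite clusters.

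If all the layers are of closed type, every site which is not covered is isolated. This proves the second part of (2).

\smallskip\noindent
{\it Step 2: coloring.}
Extend $\Phi^\f_\beta$ and $\Phi^\w_\beta$ to Edwards--Sokal Gibbs measures on spins and bonds which are invariant under permutations of the colors. These are obtained as limits of the finite volume measures, with a uniform boundary color in the wired case.

The seas of two layers of open type are joined by an open vertical segment with positive probability, by finite energy. By lateral ergodicity they are connected almost surely. All these seas therefore have the same color. This color is tail measurable, as it is the only one with density larger than $\frac12$ in a layer of open type. If there is such a layer, we condition both measures on this color being $1$. This preserves the Gibbs property and, by symmetry, the law of the bonds. Let $(\sigma,\omega)$ and $(\sigma',\omega')$ be independent samples of the resulting measures.

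\smallskip\noindent
{\it Step 3: a common boundary condition.}
Call a site $x$ of a layer of open type \emph{clean} if $\sigma_x=\sigma'_x=1$. Call a site of a layer of closed type \emph{clean} if it is isolated in both $\omega$ and $\omega'$. A site which is not clean is covered.

Given a box $\Lambda$, examine all the sites outside $\Lambda$. Then repeatedly examine the neighbors of the examined sites which are not clean. Examining a site means revealing in both samples its spin and, if its layer is of closed type, its incident bonds. Let $D\subset\Lambda$ be the set of sites which are never examined.

All the outer neighbors of $D$ are clean. Given the revealed information, the two samples thus have the same Edwards--Sokal law in $D$: the neighbors in layers of open type have color $1$, and the bonds to the other neighbors are closed. By Step 1, $D$ contains any given finite set with probability tending to $1$ as $\Lambda\uparrow\Z^d$. Hence $\Phi^\f_\beta=\Phi^\w_\beta$. \qed

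\subsection{Proof of Proposition \ref{pro:uniform} in regime (A)}

We use the following facts on the uniform model \cite{LMMRS} (see also \cite[Chapter 7]{G2}). For large $q$, one has $\Phi^\f_\beta=\Phi^\w_\beta$ for all $\beta\ne\beta_c=\beta_t$. Moreover $\beta_t\to\infty$ as $q\to\infty$.

Take $\eta=\frac12$, $a=\frac14$ and $a'=\frac34$. For large $q$, \eqref{eq:one} shows that Subsection \ref{ss:type} applies to every layer with $\beta J_k\ge\beta_t/2$. With the first bound in \eqref{eq:closed}, this proves (1), even without the upper bound on the couplings.

Consider now the uniform model. If $\beta_t/2<\beta<\beta_t$, there is no percolation, so $u^\w_0=u^\f_0\le a$. On $]\beta_t,\infty[$ the function $u^\f_0=u^\w_0$ is continuous, avoids $]a,a'[$ and tends to $1$ at infinity. It is therefore at least $a'$. \qed

\subsection{Proof of Proposition \ref{pro:uniform} in regime (B)}

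Here we adapt the mean field method of \cite{BC} to a single layer. Let
\[
F(h)=\frac{e^h-1}{e^h+q-1},\qquad\theta_*=\frac{q-2}{q-1},\qquad\lambda_*=\frac{2\log(q-1)}{\theta_*}.
\]
Biskup and Chayes \cite{BC} proved the following for the uniform model. There is $\beta_t=\beta_t(q,d)$ such that, as $d\to\infty$, $2d\beta_t\to\lambda_*$ and
\begin{equation}\label{eq:BC}
\sup_{\beta<\beta_t}\Phi^\w_\beta(0\lra\infty)=o(1),\qquad\inf_{\beta>\beta_t}\Phi^\w_\beta(0\lra\infty)\ge\theta_*-o(1).
\end{equation}

The equation $\theta=F(\lambda_*\theta)$ has the solutions $0$, $\theta_*/2$ and $\theta_*$. It has no others, since $F''$ changes sign only once. We fix $\eta=\eta(q)<\frac14$ such that
\begin{equation}\label{eq:margin}
\min\big\{|\theta-F(\lambda\theta)|:\ 0.6\,\theta_*\le\theta\le0.9\,\theta_*,\ |\lambda/\lambda_*-1|\le2\eta\big\}>0 .
\end{equation}
Put $g(\theta)=\frac1q+(1-\frac1q)\theta^2$, $a=g(0.7\,\theta_*)$ and $a'=g(0.8\,\theta_*)$.

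Consider a field as in (1), and a slab measure $\Phi=\Phi^\f_{\beta,M}$ of Subsection \ref{ss:tori} with $M>|k|$. For large $d$, the number $\lambda=2n\beta J_k$ satisfies $|\lambda/\lambda_*-1|\le2\eta$. For $x,y$ in the layer $k$, set $\theta=\Phi(x\lra\infty)$ and $\tau(x-y)=\Phi(x\lra y)$.

The slab has at most one infinite cluster \cite{BuK}. Hence $\tau$ is the limit of the two point functions of the tori, and $\tau(x)\to\theta^2$ at infinity by lateral mixing. View each vertical column as a single spin, with the vertical couplings included in its a priori measure. The infrared bound \cite{FSS}, applied to the components in the layer $k$, reads
\[
\tau(x)=\theta^2+\int_{[-\pi,\pi]^n}e^{i\xi\cdot x}\,\widehat G(\xi)\,\frac{d\xi}{(2\pi)^n},\qquad0\le\widehat G\le\frac{q}{\lambda(1-\widehat D)},
\]
where $\widehat D(\xi)=\frac1n\sum_i\cos\xi_i$. The normalized integral $I_n$ of $\widehat D^2/(1-\widehat D)$ tends to $0$ as $n\to\infty$ \cite{BC}, and that of $1/(1-\widehat D)$ equals $1+I_n$. By lateral symmetry and the Cauchy--Schwarz inequality, $\tau(e_1)=\theta^2+o(1)$. The value of $u_k$ in the slab is thus $g(\theta)+o(1)$. Here and below, $o(1)$ is uniform in the field and in $M$.

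Give the color $1$ to the infinite cluster and independent uniform colors to the other clusters. This defines a Gibbs state $\mu$ on the slab. Its one-site law in the layer $k$ is the vector $\pi(\theta)=\theta\delta_1+(1-\theta)(\frac1q,\dots,\frac1q)$. Let $\nu$ be the empirical distribution of the colors of the $2n$ horizontal neighbors of $x$. Then
\[
\mu\big(|\nu-\pi(\theta)|^2\big)=\Big(1-\frac1q\Big)\int\widehat D^2\,\widehat G\,\frac{d\xi}{(2\pi)^n}\le\frac{qI_n}\lambda=o(1).
\]
Given the other spins, $\sigma_x=j$ with probability proportional to $\exp(\lambda\nu_j+O(1/d))$, the error coming from the two vertical bonds. Averaging gives $\pi(\theta)=\pi(F(\lambda\theta))+o(1)$, that is, $\theta=F(\lambda\theta)+o(1)$.

By \eqref{eq:margin}, for large $d$ either $\theta<0.6\,\theta_*$ or $\theta>0.9\,\theta_*$. Therefore
\begin{equation}\label{eq:dichotomy}
u_k\le a\qquad\text{or}\qquad\big(u_k\ge a'\ \text{ and }\ \Phi(x\lra\infty)\ge0.9\,\theta_*\big).
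\end{equation}
This alternative is preserved by the increasing limits in \eqref{eq:limits}. So it holds for $\Phi^\f_\beta$, which proves (1).

Finally consider the uniform model and $\beta\in U$. If $\beta<\beta_t$, choose $\beta'\in\,]\beta,\beta_t[$. By \eqref{eq:BC} and \eqref{eq:dichotomy}, $u^\f_0(\beta')\le a$, and so $u^\w_0(\beta)\le a$ by \eqref{eq:order}. If $\beta>\beta_t$, choose $\beta'\in\,]\beta_t,\beta[$. Then \eqref{eq:order}, \eqref{eq:ES}, the FKG inequality and \eqref{eq:BC} give
\[
u^\f_0(\beta)\ge u^\w_0(\beta')\ge g\big(\Phi^\w_{\beta'}(0\lra\infty)\big)\ge a'.
\]
This proves (2). \qed

\begin{thebibliography}{LMMRS}

\bibitem[AD]{AD} R. Ahlswede, D. Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete 43 (1978).

\bibitem[ADS]{ADS} M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, Comm. Math. Phys. 334 (2015).

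\bibitem[Bi]{Bi} M. Biskup, Reflection positivity and phase transitions in lattice spin models, Lecture Notes in Math. 1970, Springer (2009).

\bibitem[BC]{BC} M. Biskup, L. Chayes, Rigorous analysis of discontinuous phase transitions via mean-field bounds, Comm. Math. Phys. 238 (2003).

\bibitem[BK]{BK} M. Biskup, R. Koteck\'y, Forbidden gap argument for phase transitions proved by means of chessboard estimates, Comm. Math. Phys. 264 (2006).

\bibitem[Bo]{Bo} T. Bodineau, Translation invariant Gibbs states for the Ising model, Probab. Theory Related Fields 135 (2006).

\bibitem[BuK]{BuK} R. Burton, M. Keane, Density and uniqueness in percolation, Comm. Math. Phys. 121 (1989).

\bibitem[CGFS]{CGFS} F. Chung, R. Graham, P. Frankl, J. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A 43 (1986).

\bibitem[FS]{FS} R. Fern\'andez, J. Slawny, Inequalities and many phase transitions in ferromagnetic systems, Comm. Math. Phys. 121 (1989).

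\bibitem[FILS]{FILS} J. Fr\"ohlich, R. Israel, E. Lieb, B. Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978).

\bibitem[FSS]{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Comm. Math. Phys. 50 (1976).

\bibitem[G1]{G1} G. Grimmett, The stochastic random-cluster process and the uniqueness of random-cluster measures, Ann. Probab. 23 (1995).

\bibitem[G2]{G2} G. Grimmett, {\it The random-cluster model}, Springer (2006).

\bibitem[HK]{HK} U. T. Hansen, F. R. Klausen, The supercritical loop O(1) and random current models: uniqueness and mixing, arXiv:2603.28520.

\bibitem[KS]{KS} R. Koteck\'y, S. Shlosman, First-order phase transitions in large entropy lattice models, Comm. Math. Phys. 83 (1982).

\bibitem[KQW]{KQW} T. Kucherenko, A. Quas, C. Wolf, Multiple phase transitions on compact symbolic systems, Adv. Math. 385 (2021).

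\bibitem[LMMRS]{LMMRS} L. Laanait, A. Messager, S. Miracle-Sol\'e, J. Ruiz, S. Shlosman, Interfaces in the Potts model I: Pirogov--Sinai theory of the Fortuin--Kasteleyn representation, Comm. Math. Phys. 140 (1991).

\bibitem[Le]{Le} J. Lebowitz, Coexistence of phases in Ising ferromagnets, J. Stat. Phys. 16 (1977).

\bibitem[Mi]{Mi} C. Miranda, Un'osservazione su un teorema di Brouwer, Boll. Un. Mat. Ital. 3 (1940).

\bibitem[PS]{PS} Phase separation and phase transitions at prescribed temperatures, preprint, arXiv:2612.48698.

\bibitem[Pi]{Pi} A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, Probab. Theory Related Fields 104 (1996).

\bibitem[Ra]{Ra} A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, Ann. Probab. 48 (2020).

\bibitem[Ti]{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer. Math. Soc. 141 (2013).

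\bibitem[Wo]{Wo} M. Wouts, A coarse graining for the Fortuin--Kasteleyn measure in random media, Stochastic Process. Appl. 118 (2008).

\bibitem[WY]{WY} W. Wu, S. Yang, Continuity of the phase transition for the random-cluster model with $1<q<2$, arXiv:2612.37386.

\end{thebibliography}

\end{document}
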